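\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}

\newcommand{\dx}[1]{\,\mathrm{d}#1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\indicator}[1]{\mathbf{1}\{#1\}}

\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Result}
\newtheorem{cor}{Corollary}
\newtheorem{cond}{Condition}
\renewcommand{\thecond}{\Alph{cond}}

\title{Hazard ratios for contagious outcomes without a transmission model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
When an infection spreads between study subjects, the risk ratio can point in the opposite direction from the hazard ratio for susceptibility, even in a randomized trial. We give a remedy that needs neither infection times nor a model for transmission. It is a regression on the set of subjects in each cluster who are still uninfected at follow-up. In a cluster where everyone is infected, it uses the subject who was infected last. Suppose the members of a cluster share a force of infection, which may depend in any way on the epidemic and on unmeasured confounders. Then the regression recovers the hazard ratio exactly, for any cluster size and any joint distribution of covariates. Suppose instead that treatment is randomized within clusters. Then on every contact network the regression recovers the correct direction and never overstates the effect, and it yields a finite-sample test that allows transmission between clusters. If the last infection is not recorded, we obtain bounds that close as fully infected clusters become rare, and we find the sharp identified set under shared exposure. Finally, we prove that under block randomization no summary of binary outcomes alone always has the correct direction. This answers a question of Morozova, Cohen and Crawford.
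\end{abstract}


\section{Introduction}

Many studies of infectious disease enroll households or other small groups, record covariates at baseline, and determine at a later visit who has been infected. The quantity of interest is usually the hazard ratio for susceptibility: the factor by which a covariate, such as vaccination, changes a person's risk at a fixed level of exposure \citep{halloran1997}. Morozova, Cohen and Crawford \citep{morozova2018} showed that the risk ratio from such a study can lie on the wrong side of one. Independent assignment of treatment prevents this, but block randomization does not. Eck, Morozova and Crawford \citep{eck2022} proved that, for clusters of any size, an effect on infectiousness alone produces an apparent direct effect under block or cluster randomization. The first of these papers closes by asking whether regression adjustment for the outcomes of other cluster members can restore the correct direction.

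Existing remedies ask for more data or more structure. Pairwise survival analysis \citep{kenah2015,sharker2019} estimates the hazard ratio from infection times. So do the nonparametric methods of Cai and colleagues \citep{cai2021a,cai2021b}; the contrasts they identify from binary outcomes average over exposure, and need a positivity condition that block randomization violates. Methods for household final outcomes fit a model for transmission \citep{longini1982,addy1991,becker2006}. In a single large outbreak with proportionate mixing, relative susceptibility can be estimated from attack rates without knowledge of infectiousness \citep{haber1991,britton1998}, but this relies on a law of large numbers within the outbreak. To our knowledge, no earlier method recovers the hazard ratio from final outcomes in small clusters with transmission left unspecified, or guarantees its direction from such data on an unknown network under block randomization.

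In this paper, we construct a method that does both. It uses the binary outcomes and, only in clusters where everyone was infected, the identity of the last case. It returns the hazard ratio exactly when cluster members share their exposure (Result~\ref{res:exact}). With randomized treatment and arbitrary contacts, it returns a value between one and the hazard ratio, strictly on the correct side of one (Result~\ref{res:network}). We then show that the estimating function is essentially unique (Result~\ref{res:unique}), describe what can be learned when the last case is unknown (Result~\ref{res:bounds}), and answer the question above in the negative (Result~\ref{res:impossible}).

The idea is to ask who would be infected last if the outbreak ran to completion. Several ingredients are classical. We use the threshold construction of Sellke \citep{sellke1983}, under which shared exposure makes the order of infection a weighted draw without replacement \citep{wallenius1963,plackett1975}. Martingale estimating equations for household data go back to Becker \citep{becker1979}. That the order of infection is unaffected by treatment under the null hypothesis is the basis of the coupling in \citep{eck2022}. Looking at the last draw to remove the influence of a stopping rule is the device behind the card puzzle ``next card red'' \citep{winkler2004}. What is new here is the regression, its global identification property, and the inequality that controls it on arbitrary networks.


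\section{Setting}

Consider disjoint clusters $C_1,\ldots,C_N$, where $C_i$ consists of $n_i\ge2$ subjects who are uninfected at time zero. Subject $j$ has a covariate vector $x_j$, and $Y_j(t)$ indicates infection by time $t$. Cluster $i$ is observed at time $T_i<\infty$. Cluster sizes and covariates are bounded throughout.

\subsection{Data-generating process}

Let $H$ collect everything about the environment that is fixed at baseline, measured or not. It includes the clusters and observation times, and may include contact networks, frailties, latent and infectious periods, and index cases. The \emph{history} at time $t$ lists the subjects infected before $t$, with their infection times and covariates. Given $H$ and the covariates, a susceptible subject $j$ has hazard
\begin{equation}
  \lambda_j(t)=e^{x_j'\beta}\,\xi_j(t).
  \label{eq:haz}
\end{equation}
The \emph{force of infection} $\xi_j(t)\ge0$ is any measurable function of $t$, $H$ and the history that is integrable over bounded time intervals. Equivalently, $j$ is infected when $\int_0^t\lambda_j$ reaches an independent unit exponential threshold. The target is $\beta$. For a single binary covariate we call subjects with $x_j=1$ treated, and write $\theta=e^\beta$ for the hazard ratio.

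The model of \citep{morozova2018} is the special case
\begin{equation}
  \xi_j(t)=\alpha_i(t)+\sum_{l\in C_i}Y_l(t)\,\omega_{ilj}(t-t_l)\,e^{x_l\gamma},\qquad j\in C_i,
  \label{eq:mcc}
\end{equation}
where $t_l$ is the infection time of $l$, $\alpha_i$ is the exogenous force of infection, $\omega_{ilj}$ governs transmission from $l$ to $j$, and $\gamma$ is the effect on infectiousness. Equation~\eqref{eq:haz} also allows recovery with immunity, isolation of cases, changes in behavior during an outbreak, and transmission between clusters. We use one or the other of two conditions.

\begin{cond}[Shared exposure]\label{cond:A}
At each time, all susceptible members of cluster $i$ have the same force of infection $\bar\xi_i(t)$.
\end{cond}

\noindent Here the joint distribution of the covariates and $H$ is unrestricted, so unmeasured confounding at the cluster level is allowed. Condition~\ref{cond:A} holds in \eqref{eq:mcc} whenever $\omega_{ilj}$ does not depend on $j$.

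\begin{cond}[Randomization within clusters]\label{cond:B}
The covariate is binary, and $H$ includes the number $k_i$ treated in each cluster. Given $H$, the treated sets $B_i\subseteq C_i$ are independent, and $B_i$ is uniform among subsets of size $k_i$.
\end{cond}

\noindent Here the forces of infection may differ between subjects in any way. Condition~\ref{cond:B} covers block, matched-pair and Bernoulli randomization. The clusters are then just the blocks used for randomization, and need not be related to the contact network. Note that under \eqref{eq:haz} and Condition~\ref{cond:B}, a subject's treatment can affect other people only after that subject is infected.

We call a study \emph{informative} if, for every vector $v\ne0$, there is positive probability that some cluster on which $x_j'v$ is not constant has an infection by its observation time. For a binary covariate, this says that an infection can occur in a cluster with both treated and untreated members. The following criterion is taken from \citep{morozova2018}.

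\begin{defn}[Direction-unbiasedness]
A summary of the distribution of the data is direction-unbiased if it is less than, equal to, or greater than one according as $\theta$ is.
\end{defn}

\subsection{Survivor regression}

Call a cluster \emph{saturated} if all its members are infected by time $T_i$.

\begin{defn}[Survivor set and loss]
The survivor set $S_i$ consists of the members of $C_i$ who are uninfected at $T_i$. If the cluster is saturated, $S_i$ consists of the member who was infected last. The survivor loss is
\begin{equation}
  \ell_i(b)=\sum_{A\subseteq C_i,\ A\not\subseteq S_i}(-1)^{|A|}\log\sum_{j\in A}e^{x_j'b}.
  \label{eq:loss}
\end{equation}
\end{defn}

\noindent Survivor regression estimates $\beta$ by minimizing $\sum_i\ell_i(b)$. Its population version is
\[ L(b)=\sum_{i=1}^N\E[\ell_i(b)]. \]
A cluster without infections contributes zero. For large clusters, \eqref{eq:loss} can be computed as the one-dimensional integral in Lemma~\ref{lem:loss}.

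The gradient of the loss has a simple meaning. Give the members of a nonempty set $R$ independent exponential variables with rates $e^{x_j'b}$, and let $m_b(R)$ be the expected covariate of the member whose variable is largest. Lemma~\ref{lem:loss} shows that
\begin{equation}
  \nabla\ell_i(b)=m_b(S_i)-m_b(C_i).
  \label{eq:score}
\end{equation}
Thus the score compares two forecasts of the covariate of the last case, one made at follow-up and one at baseline.

For a binary covariate, put $r=e^b$. If $R$ has $a$ treated and $c$ untreated members, write $h_r(R)=h_r(a,c)$ for $m_b(R)$. Conditioning on the smallest variable gives, for $a,c\ge1$,
\begin{equation}
  h_r(a,c)=\frac{ra\,h_r(a-1,c)+c\,h_r(a,c-1)}{ra+c},\qquad h_r(a,0)=1,\qquad h_r(0,c)=0.
  \label{eq:rec}
\end{equation}
In particular, $h_1(a,c)=a/(a+c)$ is the treated share of $R$. Define
\begin{equation}
  U(r)=L'(\log r)=\sum_{i=1}^N\E\big[h_r(S_i)-h_r(C_i)\big].
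  \label{eq:U}
\end{equation}
We call any solution of $U(r)=0$ a \emph{survivor ratio}, and denote it by $SR$.


\section{Results}

\subsection{Clusters of size two}

In pairs the method reduces to a familiar one. If subject 2 is infected and $S_i=\{1\}$, then
\[ \ell_i(b)=-\log\frac{e^{x_2'b}}{e^{x_1'b}+e^{x_2'b}}, \]
which is the matched-pair partial likelihood \citep{holt1974}. Suppose each pair has one treated member. Let $p_1$ and $p_0$ be the probabilities that a first infection occurs by $T_i$ and is in the treated or the untreated member, respectively. Then $U(r)$ is proportional to $(rp_0-p_1)/(1+r)$, so $SR=p_1/p_0$. Under \eqref{eq:mcc} this ratio equals $\theta$ for every $\gamma$, including the values for which the risk ratio is reversed.

In larger clusters the survivor set does not reveal the order of infection. Moreover, the number of cases depends on that order, because cases differ in infectiousness. The usual marginal likelihood for tied failures \citep{kalbfleisch1973}, which sums over the possible orders, does not account for this dependence. The loss \eqref{eq:loss} is a different extension of the matched-pair likelihood.

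\subsection{General clusters}

Under shared exposure, survivor regression has no bias in the population and no spurious solutions. All proofs are in the Supplement.

\begin{prop}[Exact recovery]\label{res:exact}
Suppose Condition~\ref{cond:A} holds and the study is informative. Then $\nabla L(\beta)=0$, the matrix $\nabla^2L(\beta)$ is positive definite, and
\[ (b-\beta)'\nabla L(b)>0\qquad\text{for every } b\ne\beta. \]
Hence $\beta$ is the only stationary point of $L$ and is its global minimizer. For a binary covariate, $SR=\theta$.
\end{prop}

\noindent Cluster sizes, observation times and forces of infection may all vary between clusters and depend on the covariates. Measured individual-level confounders can be included in $x_j$. Standard errors take the usual form.

\begin{cor}[Estimation]\label{cor:est}
Suppose in addition that the clusters are independent and identically distributed. Let $\hat\beta$ minimize $\sum_i\ell_i(b)$ over a compact set that has $\beta$ in its interior. As $N\to\infty$, $\sqrt N(\hat\beta-\beta)$ converges in distribution to a centered normal with covariance $D^{-1}\Sigma D^{-1}$, where $D=\E[\nabla^2\ell_1(\beta)]$ and $\Sigma=\E[\nabla\ell_1(\beta)\nabla\ell_1(\beta)']$.
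\end{cor}

\subsection{Arbitrary contact networks}

Without shared exposure, heavily exposed subjects who remain uninfected are disproportionately those who received a protective treatment. The next case can then be treated with a probability that exceeds the treated share of the susceptibles. Randomization nevertheless controls the cumulative result.

\begin{prop}[Correct direction on every network]\label{res:network}
Suppose Condition~\ref{cond:B} holds.
\begin{enumerate}
\item[(a)] If $0<r\le\min\{1,\theta\}$, then for every set $I$ of clusters,
\begin{equation}
  \E\Big[\prod_{i\in I}h_r(S_i)\,\Big|\,H\Big]\le\prod_{i\in I}h_r(k_i,n_i-k_i).
  \label{eq:product}
\end{equation}
\item[(b)] If the study is informative, then $L$ has a global minimizer, and every survivor ratio satisfies
\[
\theta\le SR<1\ \text{ if }\theta<1,\qquad SR=1\ \text{ if }\theta=1,\qquad 1<SR\le\theta\ \text{ if }\theta>1.
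\]
In particular, the survivor ratio is direction-unbiased.
\end{enumerate}
\end{prop}

\noindent The range in (b) cannot be narrowed. Take pairs with $k_i=1$ in which only one member is exposed, with cumulative force of infection $K$. Then $SR=(1-e^{-\theta K})/(1-e^{-K})$, which moves from $\theta$ to $1$ as $K$ increases from $0$ to $\infty$.

The case $r=1$ has a direct interpretation. In a cluster that contains both arms and can be infected, the expected treated share of the survivor set exceeds $k_i/n_i$ exactly when treatment is protective. Compare the crude contrast on which the risk ratio rests. In an unsaturated cluster,
\[ \sum_{j\in C_i}\Big(x_j-\frac{k_i}{n_i}\Big)\big(1-Y_j(T_i)\big)=|S_i|\Big(h_1(S_i)-\frac{k_i}{n_i}\Big). \]
The crude contrast therefore weights each cluster by its number of survivors, which depends on the infectiousness of its cases. Removing this weight, and restoring the saturated clusters, removes the direction bias.

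Inequality \eqref{eq:product} also gives a test. Clusters need not be independent.

\begin{cor}[Finite-sample test]\label{cor:test}
Suppose Condition~\ref{cond:B} holds, $0<r\le1$ and $\theta\ge r$. Then for every $d>0$,
\[ \Pr\Big(\sum_{i=1}^N\big\{h_r(S_i)-h_r(C_i)\big\}\ge d\Big)\le e^{-2d^2/N}. \]
This remains true if $h_r(S_i)$ is replaced by zero in saturated clusters.
\end{cor}

\noindent With $r=1$ and saturated clusters scored as zero, this is a valid test of no protection that uses only binary outcomes. The supremum of the values $r\le1$ that are not rejected is an upper confidence bound for $\min\{\theta,1\}$.

\subsection{Binary outcomes alone}

We now examine the role of the last case, taking the covariate to be binary. The \emph{state} of a set of subjects is the pair $s=(a,c)$ of its treated and untreated counts. A cluster with $0<k<n$ treated members starts in state $s_0=(k,n-k)$, and its possible states satisfy $a\le k$ and $c\le n-k$. The first result says that the form of our estimating function is forced.

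\begin{prop}[Uniqueness]\label{res:unique}
Fix $s_0$ and $r>0$, and let $g$ be a function of the state of the survivor set. Then $g$ has mean zero under every process satisfying Condition~\ref{cond:A} with hazard ratio $r$ if and only if $g$ is a constant multiple of $h_r(\cdot)-h_r(s_0)$.
\end{prop}

If the last case is not recorded, define $U^-(r)$ and $U^+(r)$ as in \eqref{eq:U}, with $h_r(S_i)$ replaced in saturated clusters by $0$ and by $1$, respectively. Both depend only on the distribution of covariates and binary outcomes. Their difference is the expected number $\pi$ of saturated clusters.

To describe the sharp identified set, consider the urn that moves from $(a,c)$ to $(a-1,c)$ with probability $ra/(ra+c)$, and otherwise to $(a,c-1)$, until it is empty. Let $G_r(s',s)$ be the probability that the urn started at $s'$ visits $s$, with $G_r(s,s)=1$.

\begin{prop}[Bounds]\label{res:bounds}
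Suppose the study is informative.
\begin{enumerate}
\item[(a)] Under Condition~\ref{cond:A}, $U^-(r)>0$ implies $\theta<r$, and $U^+(r)<0$ implies $\theta>r$. Under Condition~\ref{cond:B}, the first implication holds for $r\le1$ and the second for $r\ge1$.
\item[(b)] Under Condition~\ref{cond:A}, suppose $r_1<\theta<r_2$ and $\pi<\min\{-U(r_1),U(r_2)\}$. Then $U^+(r_1)<0<U^-(r_2)$, so the bounds in (a) place $\theta$ in $(r_1,r_2)$. If $\pi=0$, they determine $\theta$.
\item[(c)] Let $\mu$ be a distribution that gives positive probability to each state of the uninfected set at follow-up, for a cluster starting at $s_0$. Some process satisfying Condition~\ref{cond:A} with hazard ratio $r$ generates $\mu$ if and only if
\begin{equation}
  \sum_{s'}\mu(s')G_r(s',s)\le G_r(s_0,s)\qquad\text{for every state }s.
  \label{eq:sharp}
\end{equation}
\end{enumerate}
\end{prop}

\noindent Part (c) is a finite instance of Rost's characterization of the stopping distributions of a Markov process \citep{rost1971}, together with the observation that contagion can implement the stopping rule.

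Saturation is thus the only obstacle to identification under shared exposure. It is a real obstacle, even in model \eqref{eq:mcc} with rates that are constant in time.

\begin{prop}[No direction-unbiased summary of binary outcomes]\label{res:impossible}
Fix $0<k<n$, $T>0$ and $\gamma\ne0$. Consider independent clusters of size $n$, each with $k$ members treated at random and observed at time $T$. Let $\alpha_i(t)=u_i$ and $\omega_{ilj}(t)=u_i\omega$ in \eqref{eq:mcc}, where the unobserved multipliers $u_i>0$ are identically distributed and independent of treatment. There are $\omega>0$, $\varepsilon>0$ and a single joint distribution of treatments and binary outcomes that is generated by every $\beta\in(-\varepsilon,\varepsilon)$, for a suitable distribution of $u_i$. Hence no summary of that joint distribution is direction-unbiased in model \eqref{eq:mcc}.
\end{prop}

\noindent Any risk ratio adjusted for the outcomes and treatments of other cluster members is such a summary. No adjustment of the kind proposed in \citep{morozova2018} can therefore be direction-unbiased under block randomization, whatever the cluster size and allocation. Chamberlain \citep{chamberlain2010} gives a related non-identification result for coefficients in binary panel data with unobserved unit effects.


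\section{Discussion}

The hazard ratio for a contagious outcome can be estimated without describing how the infection spreads. Under shared exposure, survivor regression recovers it exactly. Under randomization within clusters, it recovers the direction of the effect and a lower bound on its size, whatever the contact network. When both conditions hold, the same estimate has both guarantees, so an error in the assumption of shared exposure can only move it toward one.

The results have a simple consequence for study design. Investigators should record which member of a fully infected cluster was infected last. With a single binary covariate, that member's treatment is enough. Nothing about timing is needed in any other cluster. This information matters most for small clusters and highly contagious infections, where saturation is common and the bounds in Result~\ref{res:bounds} may be wide.

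The method has limits. It compares members of the same cluster, so it extracts nothing from a cluster-randomized trial. In an observational study with unequal exposure within clusters, neither condition holds and we give no guarantee. Infection must be ascertained correctly, and under Condition~\ref{cond:B} treatment must not change other people's exposure before its recipient is infected. We do not estimate the effect on infectiousness.

Our results concern validity, and we have not studied efficiency or finite-sample performance by simulation. Results~\ref{res:exact} and~\ref{res:network}(b) continue to hold if clusters are given bounded positive weights that depend on their size and covariate composition. The best choice of weights, and a test less conservative than Corollary~\ref{cor:test} for large clusters, are left open.


\clearpage
\begin{center}{\LARGE Supplement}\end{center}

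\section*{The survivor loss}

Let $R_i(t)$ be the set of uninfected members of $C_i$ at time $t$. Let $\tau_i$ be the smaller of $T_i$ and the first time at which $|R_i(t)|=1$. Simultaneous infections have probability zero, so $S_i=R_i(\tau_i)$. We write $R\setminus l$ for $R\setminus\{l\}$.

In this section, fix the covariates and $b$, put $\rho_j=e^{x_j'b}$, and let $Z_j$ be independent exponential variables with rates $\rho_j$.

\begin{lem}\label{lem:loss}
The gradient of $\ell_i$ is given by \eqref{eq:score}, and
\[ \ell_i(b)=\int_0^\infty\Big\{\prod_{j\in S_i}(1-e^{-\rho_jz})-\prod_{j\in C_i}(1-e^{-\rho_jz})\Big\}\frac{\mathrm{d}z}{z}. \]
\end{lem}

\begin{proof}
For a fixed nonempty set $R$, let $\Phi_b(R)=\E[\log\max_{j\in R}Z_j]$. By inclusion--exclusion,
\[ \log\max_{j\in R}Z_j=\sum_{\emptyset\ne A\subseteq R}(-1)^{|A|+1}\log\min_{j\in A}Z_j. \]
The minimum over $A$ is exponential with rate $\sum_{j\in A}\rho_j$, and the signs sum to one. Hence
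\[ \Phi_b(R)=c_0+\sum_{\emptyset\ne A\subseteq R}(-1)^{|A|}\log\sum_{j\in A}\rho_j, \]
where $c_0$ is the expected logarithm of a unit exponential. It follows that $\ell_i(b)=\Phi_b(C_i)-\Phi_b(S_i)$. Writing this difference of expectations in terms of distribution functions gives the integral.

Now write $\log Z_j=\log E_j-x_j'b$, with $E_j$ unit exponential. The maximum of these variables over $R$ is Lipschitz in $b$, and its gradient is almost surely minus the covariate of the maximizer. Thus $\nabla\Phi_b(R)=-m_b(R)$, which gives \eqref{eq:score}.
\end{proof}

For distinct $j,l\in R$, define
\[ \kappa_{jl}(R;b)=\int_0^\infty e^{-(\rho_j+\rho_l)z}\prod_{q\in R\setminus\{j,l\}}(1-e^{-\rho_qz})\dx{z}. \]
This quantity is positive and symmetric in $j$ and $l$.

\begin{lem}\label{lem:drift}
Let $|R|\ge2$, $\theta_j=e^{x_j'\beta}$ and $\delta_j=x_j'(b-\beta)$. Then
\[ \sum_{l\in R}\theta_l\big\{m_b(R\setminus l)-m_b(R)\big\}=\sum_{\{j,l\}\subseteq R}\kappa_{jl}(R;b)\,\theta_j\theta_l\,(e^{\delta_j}-e^{\delta_l})(x_j-x_l), \]
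where the sum on the right is over unordered pairs.
\end{lem}

\begin{proof}
Deleting $l$ changes the maximizer of the $Z$'s only if $Z_l$ is the largest, and the new maximizer is then the second largest. Conditioning on $Z_j=z$ shows that $Z_l$ is largest and $Z_j$ is second largest with probability $\rho_j\kappa_{jl}(R;b)$. Therefore
\[ m_b(R\setminus l)-m_b(R)=\sum_{j\in R\setminus l}\rho_j\kappa_{jl}(R;b)(x_j-x_l). \]
Multiply by $\theta_l$ and sum over $l$. The two terms that involve the pair $\{j,l\}$ add to $\kappa_{jl}(R;b)(\theta_l\rho_j-\theta_j\rho_l)(x_j-x_l)$. Substituting $\rho_j=\theta_je^{\delta_j}$ completes the proof.
\end{proof}


\section*{Proofs}

\subsection*{General clusters}

\subsubsection*{Result \ref{res:exact}: Exact recovery}

\begin{proof}
Condition on $H$ and the covariates. Each $l\in R_i(t)$ is infected with intensity $\theta_l\bar\xi_i(t)$, and its infection changes $m_b(R_i(t))$ by a bounded amount. At most $n_i-1$ members are infected by time $\tau_i$. The expected sum of the changes up to $\tau_i$ therefore equals the expectation of its compensator. Averaging over $H$ and the covariates, and using \eqref{eq:score} and Lemma~\ref{lem:drift}, we obtain
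\begin{equation}
  \E[\nabla\ell_i(b)]=\E\int_0^{\tau_i}\bar\xi_i(t)\sum_{\{j,l\}\subseteq R_i(t)}\kappa_{jl}(R_i(t);b)\,\theta_j\theta_l\,(e^{\delta_j}-e^{\delta_l})(x_j-x_l)\dx{t}.
  \label{eq:drift}
\end{equation}
The same counting argument gives $\E\int_0^{\tau_i}\bar\xi_i\dx{t}<\infty$, since the $\theta_l$ are bounded away from zero. The score is bounded, so $\nabla L(b)=\sum_i\E[\nabla\ell_i(b)]$.

At $b=\beta$ every $\delta_j$ is zero, and so $\nabla L(\beta)=0$.

For $b\ne\beta$, take the inner product of \eqref{eq:drift} with $b-\beta$. Each summand then contains the factor $(e^{\delta_j}-e^{\delta_l})(\delta_j-\delta_l)$, which is nonnegative, and is positive when $\delta_j\ne\delta_l$. Suppose the total over all clusters were zero. Then almost surely, in every cluster on which $\delta_j$ is not constant, $\bar\xi_i$ would integrate to zero up to the earlier of $T_i$ and the first infection. Such clusters would almost surely have no infection by $T_i$, contrary to informativeness with $v=b-\beta$. Hence $(b-\beta)'\nabla L(b)>0$, and $L$ is strictly increasing along every ray from $\beta$.

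Finally, differentiating \eqref{eq:drift} at $b=\beta$ by dominated convergence gives
\[ \nabla^2L(\beta)=\sum_i\E\int_0^{\tau_i}\bar\xi_i(t)\sum_{\{j,l\}\subseteq R_i(t)}\kappa_{jl}(R_i(t);\beta)\,\theta_j\theta_l\,(x_j-x_l)(x_j-x_l)'\dx{t}. \]
The argument just given shows that $v'\nabla^2L(\beta)v>0$ for every $v\ne0$.
\end{proof}

\subsubsection*{Corollary \ref{cor:est}: Estimation}

\begin{proof}
On a compact set, \eqref{eq:loss} and its first three derivatives are uniformly bounded. The average loss therefore converges uniformly to $\E[\ell_1(b)]$. By Result~\ref{res:exact}, this limit has the unique minimizer $\beta$ and a nonsingular Hessian there. Consistency and the limit distribution follow from the standard theorems on M-estimators \citep[Theorems 5.7 and 5.23]{vaart1998}.
\end{proof}

\subsection*{Arbitrary contact networks}

We compare the epidemic with a game in which an observer tries to name members of hidden sets.

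There are disjoint nonempty finite sets $R_1,\ldots,R_m$, all initially \emph{open}, and each of their members has a weight $w_j>0$. Each $R_i$ contains a hidden subset $B_i$ of known size $a_i$. The hidden subsets are independent, and $\Pr(B_i=B)$ is proportional to $\prod_{j\in B}w_j$ among subsets of that size.

The observer plays in rounds. At the start of a round the observer chooses a length $\sigma\in[0,\infty)$, integrable rates $d_j(t)\ge0$ on $[0,\sigma]$ for the members of open sets, and a \emph{final move}. During the round, each such member $j$ \emph{who belongs to a hidden subset} is removed at rate $d_j(t)$, independently of the others. The first removal ends the round, and the observer learns its time and who was removed. If there is no removal by time $\sigma$, the final move is carried out. It is of one of two kinds:
\begin{enumerate}
\item[(i)] remove a specified member of an open set, and learn whether that member belonged to the hidden subset;
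\item[(ii)] \emph{close} an open set $R_i$ by naming a specified remaining member $J_i$, and then learn $B_i$.
\end{enumerate}
A set with one remaining member must be closed at once, in a round of length zero. All choices may depend measurably on what has been learned. The observer wins if $J_i\in B_i$ for every $i$.

The next lemma says that the observer cannot do better than to name the heaviest member of each set at the outset.

\begin{lem}\label{lem:game}
For every strategy,
\[ \Pr(\text{win})\le\prod_{i=1}^m\max_{j\in R_i}\Pr(j\in B_i), \]
and each maximum is attained by any member of greatest weight. The inequality is strict if $m=1$, $0<a_1<|R_1|$, and the final move of the first round names a member $J$ with $\int_0^\sigma d_J(t)\dx{t}>0$.
\end{lem}

\begin{proof}
For given weights, define
\[ e(R,a)=\sum_{B\subseteq R,\,|B|=a}\ \prod_{j\in B}w_j,\qquad F_j(R,a)=w_j\,e(R\setminus j,a-1),\qquad M(R,a)=\max_{j\in R}F_j(R,a), \]
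where $e(R,a)=0$ if $a<0$ or $a>|R|$. Then $\Pr(j\in B_i)=F_j(R_i,a_i)/e(R_i,a_i)$.

\medskip\noindent\textbf{Step 1: Three algebraic facts.} Let $|R|\ge2$. For $j\ne l$,
\begin{equation}
  F_j(R,a)-F_l(R,a)=(w_j-w_l)\,e(R\setminus\{j,l\},a-1).
  \label{eq:f1}
\end{equation}
So a heaviest member attains $M(R,a)$ for every $a$. If $0<a<|R|$, only a heaviest member does.

Next, splitting according to whether $l$ belongs to the subset gives
\[ F_j(R,a)=F_j(R\setminus l,a)+w_lF_j(R\setminus l,a-1)\qquad(j\ne l). \]
Taking $j$ to be heaviest in $R\setminus l$ yields
\begin{equation}
  M(R\setminus l,a)+w_lM(R\setminus l,a-1)\le M(R,a).
  \label{eq:f2}
\end{equation}

Finally, if $j$ is heaviest in $R$, then
\begin{equation}
  \frac{\partial F_j(R,a)}{\partial w_l}\ge M(R\setminus l,a-1)\qquad\text{for every }l\in R.
  \label{eq:f3}
\end{equation}
For $l\ne j$, the left side is $F_j(R\setminus l,a-1)$ and equality holds. For $l=j$, the left side is $e(R\setminus j,a-1)$, while the right side is a sum of some of its terms. In that case the inequality is strict when $0<a<|R|$, because each member of $R\setminus j$ is omitted from some subset of size $a-1$.

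\medskip\noindent\textbf{Step 2: One round.} We use induction on the total number of members of open sets. With no open sets there is nothing to prove. For the first round, put
\[ w_j(t)=w_j\exp\Big(-\int_0^td_j\Big), \]
and use a subscript $t$ for quantities evaluated at these weights. Let
\[ e_0=\prod_ie(R_i,a_i),\qquad \mathcal M(t)=\prod_iM_t(R_i,a_i). \]
We must show that $e_0\Pr(\text{win})\le\mathcal M(0)$.

The probability that the hidden subsets take given values and that nobody is removed by time $t$ is $e_0^{-1}\prod_i\prod_{j\in B_i}w_j(t)$. Hence the first removal is of $l\in R_i$ at time $t$ with density
\[ e_0^{-1}\,d_l(t)\,w_l(t)\,e_t(R_i\setminus l,a_i-1)\prod_{i'\ne i}e_t(R_{i'},a_{i'}). \]
Given this event, what remains is a game of the same form, with weights $w(t)$ and with $(R_i,a_i)$ replaced by $(R_i\setminus l,a_i-1)$. By induction,
\begin{equation}
  e_0\Pr(\text{win})\le\int_0^\sigma\sum_i\sum_{l\in R_i}d_l(t)w_l(t)M_t(R_i\setminus l,a_i-1)\prod_{i'\ne i}M_t(R_{i'},a_{i'})\dx{t}+V,
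  \label{eq:round}
\end{equation}
where $V$ is $e_0$ times the probability of reaching the final move and then winning.

If the final move removes $l\in R_i$, splitting according to whether $l\in B_i$ and using induction gives
\[ V\le\big\{M_\sigma(R_i\setminus l,a_i)+w_l(\sigma)M_\sigma(R_i\setminus l,a_i-1)\big\}\prod_{i'\ne i}M_\sigma(R_{i'},a_{i'}). \]
If it closes $R_i$ and names $J$, then learning $B_i$ says nothing about the other hidden subsets, and induction gives
\[ V\le F_{J,\sigma}(R_i,a_i)\prod_{i'\ne i}M_\sigma(R_{i'},a_{i'}). \]
In both cases $V\le\mathcal M(\sigma)$, using \eqref{eq:f2} in the first.

The function $t\mapsto M_t(R_i,a_i)$ is a maximum of finitely many absolutely continuous functions. It is therefore absolutely continuous, and at almost every $t$ its derivative equals that of any function attaining the maximum. Since $w_l'(t)=-d_l(t)w_l(t)$, inequality \eqref{eq:f3} gives
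\begin{equation}
  -\frac{\mathrm d}{\mathrm dt}M_t(R_i,a_i)\ge\sum_{l\in R_i}d_l(t)w_l(t)M_t(R_i\setminus l,a_i-1)
  \label{eq:deriv}
\end{equation}
almost everywhere. By the product rule, the integrand in \eqref{eq:round} is at most $-\mathcal M'(t)$. The right side of \eqref{eq:round} is thus at most $\{\mathcal M(0)-\mathcal M(\sigma)\}+\mathcal M(\sigma)=\mathcal M(0)$.

\medskip\noindent\textbf{Step 3: Strictness.} Suppose the extra hypotheses hold and yet there is equality. Then $V=\mathcal M(\sigma)$, so by \eqref{eq:f1} the member $J$ is heaviest at time $\sigma$. Also \eqref{eq:deriv} is an equality almost everywhere. By the strict case of \eqref{eq:f3}, $d_j(t)=0$ for almost every $t$ at which $j$ is heaviest. The absolutely continuous function $\max_jw_j(t)$ then has derivative zero almost everywhere, and is constant. Hence
\[ w_J(\sigma)=\max_jw_j(\sigma)=\max_jw_j(0)\ge w_J(0), \]
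which contradicts $\int_0^\sigma d_J>0$.
\end{proof}

\subsubsection*{Result \ref{res:network}: Correct direction on every network}

\begin{proof}
Fix $0<r\le\min\{1,\theta\}$ and a set $I$ of clusters. Write $\Lambda_j(t)=\int_0^t\xi_j$.

\medskip\noindent\textbf{Step 1: A construction of the epidemic.} Given $H$ and the treatments, draw independent exponential variables $Z_j$ with rates $r^{x_j}$ for the members of the clusters in $I$. Until time $\tau_i$, a member $j$ of such a cluster $i$ can be infected in two ways:
\begin{itemize}
\item when $\Lambda_j(t)$ reaches $Z_j$;
\item if $j$ is treated, through an additional independent mechanism with hazard $(\theta-r)\xi_j(t)$.
\end{itemize}
The total hazard is $\xi_j(t)$ for an untreated subject and $r\xi_j(t)+(\theta-r)\xi_j(t)=\theta\xi_j(t)$ for a treated one. Infections in clusters outside $I$, and infections in a cluster $i\in I$ after $\tau_i$, are generated from a separate supply of independent unit exponential thresholds. By the memoryless property, the resulting process has the law specified by \eqref{eq:haz}. Let $W$ consist of the separate supply and the treatments in clusters outside $I$.

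For $i\in I$, let $J_i$ be the member of $S_i$ with the largest residual $Z_j-\Lambda_j(\tau_i)$. Moving $Z_j$ within $(\Lambda_j(\tau_i),\infty)$, for $j\in S_i$, does not change the course of the epidemic. So given $H$, the treatments and the entire history, these residuals are independent exponentials with rates $r^{x_j}$. By the definition of $h_r$,
\begin{equation}
  \Pr(J_i\in B_i\text{ for all }i\in I\mid H)=\E\Big[\prod_{i\in I}h_r(S_i)\,\Big|\,H\Big].
  \label{eq:winprob}
\end{equation}

\medskip\noindent\textbf{Step 2: Reduction to the game.} Condition on $(H,Z,W)$. By Condition~\ref{cond:B} and Bayes' rule, the treated sets $B_i$, $i\in I$, are independent, and $\Pr(B_i=B)$ is proportional to $\prod_{j\in B}w_j$ with
\[ w_j=\frac{re^{-rZ_j}}{e^{-Z_j}}=re^{(1-r)Z_j}. \]
Consider an observer who knows $(H,Z,W)$ and watches the history. Cluster $i\in I$ is open until $\tau_i$, when the observer closes it by naming $J_i$.

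At any moment the observer knows the treatment of every infected subject and of every subject outside the open clusters. The observer can therefore compute all forces of infection up to the next infection in an open cluster. A round runs to the next scheduled event, which is either a time at which $\Lambda_l$ reaches $Z_l$ for a susceptible member $l$ of an open cluster, or the observation time of an open cluster. These are final moves of kinds (i) and (ii). In between, treated members are removed at rates $d_j=(\theta-r)\xi_j$. A cluster is also closed when one susceptible remains. Coinciding events are handled by rounds of length zero. This is a strategy in the game, so Lemma~\ref{lem:game} applies.

Let $J_i^*$ be the member of $C_i$ with the largest $Z_j$. Since $r\le1$, this member has greatest weight. The lemma gives
\[ \Pr(J_i\in B_i\text{ for all }i\in I\mid H,Z,W)\le\prod_{i\in I}\Pr\big(J_i^*\in B_i\mid H,(Z_j)_{j\in C_i}\big). \]
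Given $H$, the factors on the right are independent, and the $i$th has mean $h_r(k_i,n_i-k_i)$. Together with \eqref{eq:winprob}, this proves (a).

\medskip\noindent\textbf{Step 3: Strictness.} Suppose now that $r<\theta$ and the study is informative. Choose a cluster $i$ that, with positive probability, has $0<k_i<n_i$ and an infection by $T_i$. Take $I=\{i\}$.

For $j\in C_i$, let $\Lambda_j^0$ be the value that $\Lambda_j(T_i)$ would take if no member of $C_i$ were infected. This is a finite function of $(H,W)$. With positive probability, $0<k_i<n_i$ and $\Lambda_l^0>0$ for some $l\in C_i$. Given such $(H,W)$, there is positive probability that $Z_j>\Lambda_j^0$ for all $j\in C_i$ and that $Z_j-\Lambda_j^0$ is largest at $j=l$.

On this event the first round has length $T_i$, its final move names $l$, and $\int d_l=(\theta-r)\Lambda_l^0>0$. The inequality in Lemma~\ref{lem:game} is then strict. Hence $\E[h_r(S_i)]<\E[h_r(C_i)]$. Applying (a) to each of the other clusters, we conclude that
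\begin{equation}
  U(r)\le0\ \text{ for }r\le\min\{1,\theta\},\qquad\text{with strict inequality if }r<\theta.
  \label{eq:low}
\end{equation}

\medskip\noindent\textbf{Step 4: Exchanging the arms.} Replacing $x_j$ by $1-x_j$ gives a process of the form \eqref{eq:haz} with hazard ratio $1/\theta$ and forces of infection $\theta\xi_j$. Condition~\ref{cond:B} is preserved, and $h_{1/r}(c,a)=1-h_r(a,c)$. So \eqref{eq:low} yields
\begin{equation}
  U(r)\ge0\ \text{ for }r\ge\max\{1,\theta\},\qquad\text{with strict inequality if }r>\theta.
  \label{eq:high}
\end{equation}
If $\theta<1$, then $U$ is negative on $(0,\theta)$ and positive on $[1,\infty)$, so its zeros lie in $[\theta,1)$. If $\theta>1$, then $U$ is negative on $(0,1]$ and positive on $(\theta,\infty)$, so its zeros lie in $(1,\theta]$. If $\theta=1$, its only zero is $1$. In each case $L$ is continuous, decreasing to the left of a bounded interval and increasing to the right of it, so it has a global minimizer. This proves (b).
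\end{proof}

\subsubsection*{Corollary \ref{cor:test}: Finite-sample test}

\begin{proof}
We pass from a product inequality to a tail bound as in \citep{panconesi1997}. Condition on $H$ and write $p_i=h_r(k_i,n_i-k_i)$. For $s>0$ and $0\le h\le1$, convexity gives $e^{sh}\le1+(e^s-1)h$. Expanding the product of these bounds and applying \eqref{eq:product} to each term,
\[ \E\Big[e^{s\sum_ih_r(S_i)}\,\Big|\,H\Big]\le\prod_i\{1+(e^s-1)p_i\}\le\exp\Big(s\sum_ip_i+\frac{Ns^2}{8}\Big). \]
The last step is Hoeffding's bound $1+(e^s-1)p\le e^{sp+s^2/8}$ for $0\le p\le1$ \citep{hoeffding1963}. Markov's inequality with $s=4d/N$ gives the result. Scoring saturated clusters as zero can only decrease the statistic.
\end{proof}

\subsection*{Binary outcomes alone}

Let $P_r(s,s')$ denote the transition probabilities of the urn, with $P_r((0,0),\cdot)=0$. The \emph{level} of a state $(a,c)$ is $a+c$.

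\subsubsection*{Result \ref{res:unique}: Uniqueness}

\begin{proof}
The function $h_r(\cdot)-h_r(s_0)$ has mean zero by \eqref{eq:drift} with $b=\beta$.

Conversely, suppose $g$ always has mean zero. Taking $\bar\xi\equiv0$ gives $g(s_0)=0$. Fix a state $s$ of level at least two. In one process, let $\bar\xi=1$ while the uninfected set is at a higher level than $s$, and $\bar\xi=0$ otherwise. In a second process, also let $\bar\xi=1$ in state $s$. The difference between the two means of $g$ is
\[ \Pr(\text{the second process reaches and leaves $s$ by follow-up})\times\Big\{\sum_{s'}P_r(s,s')g(s')-g(s)\Big\}. \]
The probability is positive, so the term in braces is zero. By induction on the level, $g$ is determined by $g(1,0)$ and $g(0,1)$. By \eqref{eq:rec}, the solution is $g=g(0,1)+\{g(1,0)-g(0,1)\}h_r$. Since $g(s_0)=0$, the claim follows.
\end{proof}

\subsubsection*{Result \ref{res:bounds}: Bounds}

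\begin{proof}
We have $U-\pi\le U^-\le U\le U^+\le U+\pi$. Under Condition~\ref{cond:A}, Result~\ref{res:exact} shows that $U(r)$ has the sign of $r-\theta$. This gives (b) and the first sentence of (a). The second sentence of (a) follows from \eqref{eq:low} and \eqref{eq:high}.

For (c), define
\[ f(s)=G_r(s_0,s)-\sum_{s'}\mu(s')G_r(s',s), \]
so that \eqref{eq:sharp} says $f\ge0$.

\medskip\noindent\textbf{Necessity.} Under shared exposure with hazard ratio $r$, the members of a cluster are infected in increasing order of independent exponential thresholds with rates $r^{x_j}$. Deleting all members in this order produces an urn path from $s_0$. Given the history up to follow-up, the memoryless property shows that the rest of this path is an urn path from the current state. Hence $f(s)$ is the probability that the epidemic both reaches and leaves $s$ by follow-up, and $f(s)\ge0$.

\medskip\noindent\textbf{Sufficiency.} Suppose $f\ge0$. The identity $G_r(s',s)=\indicator{s'=s}+\sum_uG_r(s',u)P_r(u,s)$ gives
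\begin{equation}
  f(s)+\mu(s)=\indicator{s=s_0}+\sum_uf(u)P_r(u,s).
  \label{eq:flow}
\end{equation}
Also $f(0,0)=0$, because every urn path ends at $(0,0)$. Let $T$ be the observation time. When the cluster enters a state $s=(a,c)\ne(0,0)$ at time $t<T$, set
\[ \bar\xi=\frac{\log\{1+f(s)/\mu(s)\}}{(ra+c)(T-t)} \]
until the next infection. The cluster then stays in $s$ until $T$ with probability $\mu(s)/\{f(s)+\mu(s)\}$, and otherwise moves according to $P_r$. By \eqref{eq:flow} and downward induction on the level, it reaches $s$ with probability $f(s)+\mu(s)$. It is therefore in state $s$ at time $T$ with probability $\mu(s)$.
\end{proof}

\subsubsection*{Result \ref{res:impossible}: No direction-unbiased summary of binary outcomes}

\begin{proof}
Rescale time so that $T=1$, and fix $0<\omega<1/(n^2\max\{1,e^\gamma\})$. For a state $s=(a,c)$, put
\[ \phi(s)=1+\omega\big\{e^\gamma(k-a)+(n-k-c)\big\}. \]
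Consider the Markov chain started at $s_0$ that moves from $s$ to $(a-1,c)$ at rate $\theta a\phi(s)$, and to $(a,c-1)$ at rate $c\phi(s)$. Let $p_s(u;\theta)$ be the probability that it is in state $s$ at time $u$. A cluster with multiplier $u_i=u$ has its uninfected set in state $s$ at follow-up with probability $p_s(u;\theta)$.

\medskip\noindent\textbf{Step 1: The functions $p_s(\,\cdot\,;1)$ are linearly independent.} When $\theta=1$, the exit rate from $s$ is $q(s)=(a+c)\phi(s)$. By the choice of $\omega$, it lies in $[a+c,a+c+1)$. States at higher levels thus have larger exit rates. Within a positive level the exit rates are distinct, because
\[ \phi(a,c)-\phi(a+1,c-1)=\omega(e^\gamma-1)\ne0. \]
So all exit rates are distinct.

The probability that the chain has followed a given path $s_0,\ldots,s_m=s$ and is in $s$ at time $u$ equals the product of the transition rates along the path, multiplied by
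\[ \sum_{j=0}^m\frac{e^{-q(s_j)u}}{\prod_{l\ne j}\{q(s_l)-q(s_j)\}}. \]
The coefficient of $e^{-q(s)u}$ is positive, since $q(s_l)>q(s)$ for $l<m$. Summing over paths shows that $p_s(u;1)$ is a positive multiple of $e^{-q(s)u}$ plus a linear combination of the functions $e^{-q(s')u}$ for states $s'$ at higher levels. This system is triangular with nonzero diagonal. Exponentials with distinct rates are linearly independent on $(0,\infty)$, and hence so are the functions $p_s(\,\cdot\,;1)$.

\medskip\noindent\textbf{Step 2: Matching the distributions.} Let $K=(k+1)(n-k+1)$ be the number of states. By Step 1, there are $v_1,\ldots,v_K>0$ for which the $K\times K$ matrix
\[ \mathbf P(\theta)=\big(p_s(v_j;\theta)\big)_{s,j} \]
is invertible at $\theta=1$. Let $\nu_1$ be the uniform probability vector, and define
\[ \mu=\mathbf P(1)\nu_1,\qquad\nu_\theta=\mathbf P(\theta)^{-1}\mu. \]
By continuity, there is $\varepsilon>0$ such that $\nu_\theta$ exists and has positive entries whenever $|\log\theta|<\varepsilon$. Its entries sum to one, because those of $\mu$ and of every column of $\mathbf P(\theta)$ do.

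Draw $u_i$ from $\{v_1,\ldots,v_K\}$ with probabilities $\nu_\theta$. The state at follow-up then has distribution $\mu$ for every such $\theta$. The model is symmetric in the members of a cluster, so given the state, all compatible vectors of treatments and outcomes are equally likely. The whole joint distribution of treatments and binary outcomes is therefore the same for all $\beta\in(-\varepsilon,\varepsilon)$. A direction-unbiased summary of it would have to be both less than one and greater than one.
\end{proof}

\end{document}
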